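\documentclass{llncs}
\usepackage{a4wide}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\QeD}{$\Box$}
\newcommand{\flp}[1]{\underline{#1}}

\begin{document}

\title{Prefix reversals on strings over any fixed alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A prefix reversal, or flip, reverses an initial part of a string. Hurkens, van Iersel, Keijsper, Kelk, Stougie and Tromp (Prefix reversals on binary and ternary strings, \emph{SIAM J. Discrete Math.} 21, pp. 592-611) showed how to sort and to group strings over at most three symbols with as few flips as possible, and asked whether this can be done in polynomial time for every fixed alphabet size $k$. We show that it can. For every $k$ the optimal number of flips is computable in linear time and an optimal sequence in quadratic time, and both problems are fixed-parameter tractable in $k$. We also determine, for every $k\geq 4$, which long strings are hardest to group, confirming the pattern that the same authors observed for $k=4$ and $k=5$. Finally, we prove that for fixed $k$ the prefix reversal diameter of $k$-ary strings of length $n$ is $n+O(n^{2/3})$. The earlier upper bound for ternary strings was $(4/3)n$.
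\end{abstract}

\section{Introduction}

The \emph{prefix reversal} or \emph{flip} $f^{(i)}$ turns a string $s_1s_2\ldots s_n$ into $s_i\ldots s_1s_{i+1}\ldots s_n$. The \emph{sorting} problem asks for a shortest sequence of flips that puts the symbols of a given string in non-descending order. In the \emph{grouping} problem it is enough to make equal symbols consecutive. When all symbols are distinct, sorting is the pancake flipping problem studied by Gates and Papadimitriou \cite{gp}. In that case $(18/11)n+O(1)$ flips always suffice \cite{chitturi}, and Bulteau, Fertin and Rusu \cite{bfr} proved that finding the minimum is NP-hard. It is therefore natural to ask what happens when the number $k$ of different symbols is bounded.

For reversals of arbitrary substrings, questions of this kind were taken up by Christie and Irving \cite{ci} and by Radcliffe, Scott and Wilmer \cite{rsw}, who solved the sorting problem for $k=2$ and $k=3$ respectively. For flips, the two papers closest to this one are \cite{hurkens} and \cite{bfk}.

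Hurkens et al.\ \cite{hurkens} give polynomial-time algorithms for sorting and grouping when $k\leq3$. These rest on a description, by regular expressions and finite lists, of the ternary strings that need more flips than an obvious lower bound. For each fixed $k\geq4$ they obtain an approximation scheme and leave exact algorithms as an open problem. Their computations suggest a simple description of the long strings that are hardest to group when $k=4$ or $k=5$. They also show that the flip diameter of ternary strings of length $n>3$ is between $n-1$ and $(4/3)n$, conjecture that it is $n-1$, and prove that computing the flip distance between two binary strings is NP-hard.

Bulteau, Fertin and Komusiewicz \cite{bfk} show that the flip distance between two strings is fixed-parameter tractable in the number of maximal runs of equal symbols. A string over a fixed alphabet can have $n$ such runs, so this does not give a polynomial-time sorting algorithm. To our knowledge, sorting and grouping have remained open for every fixed $k\geq4$.

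In this paper we solve both problems for all $k$. Section~\ref{sec:frequent} (\emph{Frequent edges}) shows that pairs of symbols that are often adjacent allow the rest of a string to be rearranged without wasting a flip. In Section~\ref{sec:sorting} (\emph{Sorting}) we deduce that the number of wasted flips in an optimal solution is computed by a finite automaton. Hence a description by regular expressions exists for every $k$, and the sorting and grouping distances can be found in time $\varphi(k)+O(n)$ for a computable function $\varphi$. By \cite{bfr}, a running time polynomial in both $k$ and $n$ is impossible for sorting unless P\,=\,NP. In Section~\ref{sec:grouping} (\emph{Grouping}) we prove the description of the hardest strings suggested in \cite{hurkens}, for all $k\geq4$. In Section~\ref{sec:diameter} we show that the diameter is $n+O(n^{2/3})$ for every fixed $k$. This establishes the ternary diameter conjecture asymptotically, but not exactly. Section~\ref{sec:open} lists some open problems.

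\section{Preliminaries}
\label{sec:prelim}

We mostly use the terminology of \cite{hurkens}, and assume $k\geq2$ throughout. A string is \emph{fully $k$-ary} if exactly $k$ different symbols occur in it. We may take these to be $0,\ldots,k-1$. Two strings are \emph{compatible} if one is a rearrangement of the other, and then $d(s,t)$ is the least number of flips turning $s$ into $t$. The least numbers of flips that sort and group $s$ are $d_{\rm s}(s)$ and $d_{\rm g}(s)$. We write $X^R$ for the reverse of $X$, and indicate a flip by underlining the prefix it reverses. Substrings are contiguous, while subsequences need not be. The first symbol of a string is its \emph{head}.

Deleting a symbol cannot increase $d_{\rm s}$ or $d_{\rm g}$. Neither can doubling a symbol, since the two copies can be moved together. In Sections~\ref{sec:prelim}--\ref{sec:grouping} we therefore work with \emph{normalized} strings, in which neighbouring symbols differ, and we merge two equal symbols as soon as a flip brings them together.

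We imagine an end marker $s_{n+1}=\$$ which never moves and does not count towards the length or the alphabet. A string of length $n$ is then a walk with $n$ directed \emph{edges} $s_i\to s_{i+1}$. The \emph{type} of an edge is the unordered pair of its symbols. We call $f^{(i)}$ the flip \emph{at} the edge $s_i\to s_{i+1}$. It makes $s_i$ the head, reverses the order and direction of all earlier edges, and does not affect later edges. If $s_{i+1}=s_1$ it is a \emph{1-flip}: these two occurrences merge and the edge is deleted. Otherwise it is a \emph{0-flip}, and the edge is replaced by $s_1\to s_{i+1}$. We write $s\Rightarrow t$ if $s$ can be turned into $t$ by 1-flips alone.

Sorting or grouping a fully $k$-ary string of length $n$ takes exactly $n-k$ 1-flips. Thus
\[
d_{\rm s}(s)=n-k+z_{\rm s}(s),\qquad d_{\rm g}(s)=n-k+z_{\rm g}(s),
\]
where $z_{\rm s}(s)$ and $z_{\rm g}(s)$ are the least possible numbers of 0-flips. A string is a \emph{star} if one symbol, its \emph{centre}, belongs to all of its edges. Equivalently, the positions $n,n-2,n-4,\ldots$ all hold the same symbol. We need the following results from Section~3 of \cite{hurkens}.

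\begin{lemma}[\cite{hurkens}]
\label{lem:known}
Every fully $k$-ary string $s$ has $z_{\rm g}(s)\leq k-2$. If $s$ is fully ternary, has length at least $10$ and satisfies $z_{\rm g}(s)=1$, then $s$ is a star, or its head occurs only once, or $s=x(oc)^jxo(co)^i$ for distinct symbols $x,o,c$ and some $j\geq1$, $i\geq0$.
\end{lemma}

A grouped string can be sorted with at most $2k$ flips, so $z_{\rm s}(s)\leq3k$. The following three short sequences of flips will be used repeatedly.

\begin{lemma}
\label{lem:identities}
Let $a\neq c$, let $P$ begin with $a$, and let $Q$ begin and end with $a$. Then, for normalized strings of the forms shown,
\begin{align}
P\,cac\,Y&\Rightarrow P\,c\,Y, \label{eq:one}\\
c\,P\,cacac\,Y&\Rightarrow P\,c\,Y, \label{eq:two}\\
Q\,caca\,Y&\Rightarrow ac\,Q^R\,Y. \label{eq:three}
\end{align}
The deleted edges are those of $cac$ in (\ref{eq:one}), the first edge and those of $cacac$ in (\ref{eq:two}), and two of the four edges following $Q$ in (\ref{eq:three}).
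\end{lemma}
\begin{proof}
The three sequences are
\begin{gather*}
\flp{Pc}acY\Rightarrow\flp{cP^R}cY\Rightarrow PcY,\\
\flp{cPcaca}cY\Rightarrow\flp{ac}acP^RcY\Rightarrow\flp{cacP^R}cY\Rightarrow PcacY\Rightarrow PcY,\\
\flp{Qcac}aY\Rightarrow\flp{ca}cQ^RY\Rightarrow acQ^RY,
\end{gather*}
where the last step of the second line is (\ref{eq:one}). \QeD
\end{proof}

\section{Frequent edges}
\label{sec:frequent}

Throughout this section $H$ is a connected graph on a set $U$ of at least two of the $k$ symbols. We regard the edges of $H$ as types. We are given a string $s$ with head in $U$ in which certain edges, all with types in $H$, have been declared \emph{free}. A maximal run of consecutive free edges is a \emph{stretch}, and a maximal run of consecutive non-free edges is a \emph{segment}. Let $q$ be the number of segments. The last segment ends in $\$$, and all other ends of segments are symbols of $U$. An \emph{arrangement} is a choice of order and directions for the segments in which the last segment keeps its place and direction.

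All flips in this section are 1-flips at free edges, so segments are never broken and the head stays in $U$. We first show that, given enough free edges, every arrangement can be reached. We then show how to get rid of the free edges that are left over.

\subsection{Building a suffix}

\begin{lemma}
\label{lem:step}
Suppose that the head is $c$ and that $b\neq c$. Let $Q_1,\ldots,Q_{k-1}$ be edge-disjoint substrings, listed from left to right, each starting with $b$ and ending with $c$. Then $b$ can be made the head by 1-flips at one edge each of some of the $Q_i$, taken from left to right.
\end{lemma}
\begin{proof}
Let $S_0=\{c\}$. As long as $b\notin S_{i-1}$, the walk $Q_i$ has an edge $x\to y$ with $x\notin S_{i-1}$ and $y\in S_{i-1}$, and we put $S_i=S_{i-1}\cup\{x\}$. Flips in $Q_1,\ldots,Q_{i-1}$ do not affect this edge. By induction, every symbol of $S_i$ can be made the head by flips of the required kind in $Q_1,\ldots,Q_i$. Since $|S_i|=i+1$, we have $b\in S_i$ for some $i\leq k-1$. \QeD
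\end{proof}

\begin{lemma}
\label{lem:build}
Let $h\in U$. Let $W$ be a walk made up of the $q$ segments, in some arrangement, and of $\ell-q$ further edges with types in $H$. Suppose that $s$ has at least $31k^2q+14k^2\ell$ free edges of each type in $H$. Then at most $14k^2\ell$ 1-flips at free edges turn $s$ into a walk $F$ followed by $W$, where $F$ starts at $h$, consists of free edges, and contains every symbol of $U$.
\end{lemma}
\begin{proof}
We build $W$ from right to left. The suffix built so far is \emph{frozen}, and the rest of the string is \emph{active}. Initially only the last segment is frozen. We maintain the following invariant:
\begin{center}
no two active segments are adjacent, and the last active edge is free.
\end{center}
A 1-flip at an edge $e$ creates just one new pair of adjacent edges, consisting of the first edge of the string and the successor of $e$. So it preserves the invariant if $e$ precedes the last active edge and one of those two edges is free.

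We describe three operations, each of which deletes or freezes at most $14k^2$ free edges. The lemma follows from $\ell-1$ applications of (b) or (c) and a final application of (a). Consequently there are always at least $31k^2q$ active free edges of each type in $H$. The active part has at most $q$ stretches, so for each type there is always an active stretch with at least $31k^2$ edges of that type.

\medskip\noindent
\textbf{(a) Making a given symbol of $U$ the head.} Suppose that the head is $c$ and that $b$ is a neighbour of $c$ in $H$. In a suitable stretch, choose $2(k-1)$ edges of type $\{b,c\}$ other than the first and last edge of the stretch, and pair them up consecutively. The substring spanned by a pair contains a substring from $b$ to $c$. By Lemma~\ref{lem:step}, at most $k-1$ flips make $b$ the head. Each is at an edge whose successor is free and active, so the invariant is preserved. Following a path in $H$, we reach any symbol of $U$ in at most $(k-1)^2$ flips.

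\medskip\noindent
\textbf{(b) Extending the frozen part by an edge $a\to c$.} Here the frozen part starts with $c$, and $\{a,c\}$ is in $H$. First make $c$ the head, using (a). In a suitable stretch there are $6k^2$ edge-disjoint windows of five consecutive edges whose middle edge has type $\{a,c\}$. Each window reads ${*}{*}acb{*}$ or ${*}bca{*}{*}$ for some $b\neq c$, where $*$ stands for any symbol. So we can pick windows $W_1,\ldots,W_{3k}$, from left to right, with the same $b$ and the same direction.

For $1\leq i<k$ let $Q_i$ run from the $b$ in $W_{3i-1}$ to the $c$ in $W_{3i}$, and apply Lemma~\ref{lem:step}. If the last flip is in $Q_i$, then $W_{3i-2}$ has been reversed exactly once and $W_{3i+1}$ has not been reversed. Both are intact, so one of them now reads ${*}{*}acb{*}$, while the head is $b$. Flip at its edge $c\to b$. So far every flip has been at an edge with a free active successor. The string now starts with $ca{*}{*}$. Flip at the last active edge, which is free and enters $c$, and freeze the edge $a\to c$ that has arrived in front of the frozen part. The last \emph{two} active edges are now free, and the invariant holds. We have used at most $(k-1)^2+(k-1)+2\leq k^2$ flips.

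\medskip\noindent
\textbf{(c) Extending the frozen part by a segment $B$.} Let the frozen part start with $c$. One end of $B$, an occurrence of $c$, has to be joined to it. If that end is the head of the string, flip at the last active edge and freeze $B$. The free edge that followed $B$ becomes the last active edge, so the invariant holds.

Otherwise we bring that end to the front, as follows. Let $g$ be the free edge adjacent to it, and let its type be $\{a,c\}$. The edge $g$ is not the last active edge, since it would then lead from $c$ to $c$. Use (b) nine times to extend the frozen part temporarily by the walk $(ac)^5$, and then use (a) to make $a$ the head. Apart from the last active edge, these operations select only edges in the interior of a stretch for deletion or freezing, and after (b) the last active edge is not adjacent to a segment. So $g$ is still active and adjacent to the same end of $B$.

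The active part is now a string $Q$ that starts and ends with $a$, and it is followed by $(ca)^4c$. Unfreeze the nine edges. Apply (\ref{eq:three}) once or twice, whichever leaves $B$ in front of $g$. The invariant holds, the head is $a$, the first edge is free, and $g$ reads $c\to a$ and is not the last active edge. A flip at $g$ therefore preserves the invariant and brings the required end of $B$ to the front. In all, (c) deletes or freezes at most $9(k^2+1)+k^2+6\leq14k^2$ free edges. \QeD
\end{proof}

\subsection{Deleting all free edges}

Lemma~\ref{lem:build} gives little control over the walk $F$, which may be arbitrarily long. We therefore put into $W$ a small structure that can swallow any $F$. This is in the spirit of the absorbing method of extremal combinatorics \cite{rrs}. We combine it with the greedy rule of \cite{hurkens}, which is to make a 1-flip whenever the head occurs again.

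\begin{lemma}
\label{lem:clear}
Suppose that the segments, in some arrangement and with no edges between them, form a string $t$, and that every symbol of $U$ is the first symbol of a segment in $t$. If $s$ has at least $31k^2q+14k^2(q+4k^2)$ free edges of each type in $H$, then $s\Rightarrow t$ by flips at free edges.
\end{lemma}
\begin{proof}
Call a walk $cac$ a \emph{spike} with \emph{tip} $a$. For each $c\in U$ choose a segment that starts with $c$ in $t$. Just before it insert, for every neighbour $a$ of $c$ in $H$, the two consecutive spikes $cacac$. This adds fewer than $4k^2$ edges and gives a walk $W$. By Lemma~\ref{lem:build} we can turn $s$ into a walk $F$ followed by $W$. We now repeat the following step, in which $c$ denotes the current head.
\begin{itemize}
\item If $c$ occurs again in $F$, make a 1-flip at an edge of $F$. This shortens $F$ without changing its set of symbols or its last symbol.
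\item Otherwise, use (\ref{eq:one}) to remove all remaining inserted spikes with tip $c$. If $F$ has no edges, stop. If its first edge is $c\to a$, use (\ref{eq:two}) to remove that edge together with the inserted spikes $cacac$.
\end{itemize}
The second case removes $c$ from $F$ or ends the process, so it occurs exactly once for each $c\in U$. The spikes $cacac$ are still present when they are needed, because $a$ is still in $F$ and $c$ has not been treated before. At the end $F$ has no edges and all inserted spikes have been removed, so the string is $t$. \QeD
\end{proof}

\section{Sorting}
\label{sec:sorting}

The arguments of this section do not depend on the order of the groups in the final string, so they cover grouping as well as sorting. The main step is to copy a solution from one string to another that agrees with it on a few edges.

Suppose that some edges of a string, including the last, are \emph{marked}. When a 0-flip replaces a marked edge, the new edge is marked too. Removing the marked edges and $\$$ leaves one substring in front of each marked edge. We call these substrings \emph{gaps}. A gap is \emph{trivial} if it is a single symbol.

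\begin{lemma}
\label{lem:transfer}
Let $p\geq4k$. Let $s$ and $s'$ be fully $k$-ary strings with the same head, whose marked edges form the same sequence of at most $p$ directed edges. Suppose that
\begin{enumerate}
\item[(i)] the unmarked edges of $s$ and of $s'$ have the same set of types;
\item[(ii)] $s'$ has at least $p^5$ unmarked edges of each of these types;
\item[(iii)] whenever a gap of $s$ is non-trivial, so is the corresponding gap of $s'$.
\end{enumerate}
Suppose that a sequence of flips turns $s$ into $t$, deletes every unmarked edge, and contains $z\leq3k$ 0-flips, all at marked edges. Then $s'$ can be turned into $t$ by a sequence containing $z$ 0-flips.
\end{lemma}
\begin{proof}
The types in (i) form a graph, taken without isolated vertices. For a component with vertex set $U$, a \emph{$U$-edge} is an unmarked edge with its symbols in $U$. A \emph{phase} of the given sequence is a maximal run of flips at unmarked edges. Within a phase the head stays in one component. Every component has at least one phase, and we call it \emph{finished} after its last one. There are fewer than $p+3k$ flips at marked edges, and hence at most $2p$ phases.

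Call an occurrence of a symbol in $s$ \emph{live} if it initially lies on an unmarked edge. When two occurrences merge, the result is live if either of them was. Thus every symbol of every component always has a live occurrence.

We follow the given sequence on $s$ and imitate it on $s'$, using $s$ and $s'$ also for the current strings. Outside the phases we maintain three properties.
\begin{enumerate}
\item[(A)] The two strings have the same head and the same sequence of marked edges.
\item[(B)] If a gap of $s$ contains a live occurrence of a symbol of an unfinished component, then the corresponding gap of $s'$ is non-trivial.
\item[(C)] If $U$ is finished, then $s'$ has no $U$-edges.
\end{enumerate}
They hold initially, and at the end (A) and (C) give $s'=t$.

A flip at a marked edge is copied directly. By (A) it is of the same kind in both strings, and it reorders and merges the gaps in the same way. So the three properties are preserved.

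Now consider a phase in a component $U$. Declare the $U$-edges of $s'$ free. Since the head is in $U$, every segment of $s'$ starts and ends with a marked edge, so there are $q\leq p$ segments. Call a gap \emph{closed} if in $s'$ it lies between two marked edges of the same segment. A closed gap has no live occurrence of a symbol of $U$ in $s$. Indeed, by (A) and (B) it would otherwise be a non-trivial gap of $s'$ with its ends in $U$, and would consist of free edges. In particular, closed gaps contain no $U$-edges in $s$, so the phase leaves each of them intact between its two marked edges.

It follows that the sequence of marked edges of $s$ after the phase is that of some arrangement of the segments of $s'$. The gaps of $s$ that are not closed are then the first gap and the gaps between consecutive segments of this arrangement. Their symbols are in $U$, and they contain all live occurrences of symbols of $U$. We distinguish two cases.

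\medskip\noindent
\textbf{Case 1.} The phase is not the last one of $U$. Join consecutive segments of the arrangement by walks in the component, each with at least one and at most $k$ edges. Apply Lemma~\ref{lem:build} to the resulting walk $W$, with $h$ the head of $s$ after the phase. This restores (A). All gaps of $s'$ that are not closed become non-trivial, so (B) holds too.

\medskip\noindent
\textbf{Case 2.} The phase is the last one of $U$. After it $s$ has no $U$-edges, so all its gaps that are not closed are trivial. Hence the segments of the arrangement form a string with no edges between them, and this string has the same head as $s$. Every symbol of $U$ has a live occurrence in one of these trivial gaps, and is therefore the first symbol of a segment. Lemma~\ref{lem:clear} now restores (A) and gives (C) for $U$.

\medskip\noindent
Closed gaps are unchanged in both cases, so (B) and (C) persist for the other components. It remains to check that there are enough free edges. Both cases use $\ell\leq(k+1)p$, and then $14k^2\ell\leq p^4/3$ because $k\leq p/4$. So it suffices to start with $31k^2p+2p\cdot p^4/3\leq p^5$ unmarked edges of each type. \QeD
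\end{proof}

Put $K=\binom{k}{2}$, $m_i=(4k^2)^{10^i}$ and $M=m_{K+1}$.

\begin{definition}
The \emph{profile} of a fully $k$-ary string consists of its head and the set of all subsequences of length at most $M$ of its sequence of directed edges.
\end{definition}

Comparing words by their short subsequences is the congruence of Simon \cite{simon}. Here it is applied to edges instead of symbols.

\begin{theorem}
\label{thm:profile}
If two normalized fully $k$-ary strings $s$ and $s'$ have the same profile, then $z_{\rm s}(s)=z_{\rm s}(s')$ and $z_{\rm g}(s)=z_{\rm g}(s')$.
\end{theorem}
\begin{proof}
Each of the $K$ types not involving $\$$ occurs equally often in $s$ and $s'$, or else at least $M$ times in both. One of the $K+1$ intervals $[m_i,m_{i+1})$, $0\leq i\leq K$, contains none of these multiplicities. Fix such an $i$. Call a type \emph{rare} if it occurs fewer than $m_i$ times and \emph{frequent} otherwise. Put $p=k^2m_i$.

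Take an optimal sorting (or grouping) sequence for $s$. Mark the edges of $s$ that are replaced by a 0-flip or survive to the end. There are at most $4k$ of these, and they include the last edge. Also mark all edges of rare types. In total at most $4k+Km_i\leq p$ edges are marked.

The marked edges, together with one edge from each non-trivial gap, form a subsequence of length at most $2p\leq M$. Find this subsequence in $s'$ and mark the corresponding edges there. Condition (iii) of Lemma~\ref{lem:transfer} then holds. Rare types occur equally often in the two strings, so all edges of rare types in $s'$ are marked. Each frequent type has at least $m_i^{10}-4k\geq p^5$ unmarked edges in each string, since $p\leq m_i^2/4$. So (i) and (ii) hold as well, and $s'$ needs no more 0-flips than $s$. The theorem follows by symmetry. \QeD
\end{proof}

We can now prove the main result.

\begin{theorem}
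\label{thm:main}
There is a computable function $\varphi$ such that, given a string $s$ of length $n$ over $k$ symbols, $d_{\rm s}(s)$ and $d_{\rm g}(s)$ can be computed in time $\varphi(k)+O(n)$, and optimal sorting and grouping sequences in time $\varphi(k)+O(n^2)$. Moreover, for all $k$ and $z$, the normalized fully $k$-ary strings with $z_{\rm s}(s)=z$ form a regular language, as do those with $z_{\rm g}(s)=z$.
\end{theorem}
\begin{proof}
We may assume that $s$ is normalized and fully $k$-ary. For a sequence $E$ of directed edges, let $\sigma(E)$ be its set of subsequences of length at most $M$. The map $\sigma$ takes finitely many values, and $\sigma(EE')$ is determined by $\sigma(E)$ and $\sigma(E')$. We tabulate this product.

A finite automaton reading a string can store its head, the last symbol read, and the value of $\sigma$ on the edges read so far. Its state at the end determines the profile. For each state reached by a normalized fully $k$-ary string, find one such string by breadth-first search and compute its values of $z_{\rm s}$ and $z_{\rm g}$ by exhaustive search. By Theorem~\ref{thm:profile} these are the values for all strings that reach the state. This proves regularity. The time spent so far depends only on $k$, and one pass over $s$ now gives both distances.

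To find an optimal flip, compute $\sigma$ for all reversed prefixes and all suffixes of the edge sequence, using $O(n)$ table look-ups. The profile and distance of the result of any flip can then be found with $O(1)$ look-ups. Choose a flip that lowers the distance, carry it out, and repeat. There are $O(n)$ rounds, each taking $O(n)$ time. \QeD
\end{proof}

\section{Grouping}
\label{sec:grouping}

By Lemma~\ref{lem:known}, $d_{\rm g}(s)\leq n-2$. We now show that, for $k\geq4$, the only long strings attaining this bound are the stars. We write $z$ for $z_{\rm g}$. If the last symbol of a string occurs only once we may \emph{drop} it, because any sequence that groups the rest also groups the whole string.

We first treat strings that are close to stars. A string with head $o$ can be written as $oP_1oP_2\ldots oP_joT$, where the \emph{petals} $P_i$ and the possibly empty \emph{tail} $T$ do not contain $o$. A petal of length one is a \emph{leaf}. The 1-flip at the edge leaving a petal $P$ brings $P^R$ to the front. Suppose that another petal, or the tail, now starts with the last symbol of $P$. A second 1-flip then joins $P$ to the front of it and makes $o$ the head again. We say that $P$ has been \emph{moved onto} that petal or tail. We use three observations.
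\begin{enumerate}
\item[(P1)] A petal can absorb all leaves equal to its last symbol, by being moved onto each in turn. It keeps its direction. A tail of length one can absorb all leaves equal to it.
\item[(P2)] Moving one leaf $c$ onto another turns a list of petals $A,c,B,c,C$ into either $B^R,A,c,C$ or $B,c,A^R,C$, as we choose. So if there are two leaves $c$, at least one of them to the right of a petal $P$, we can reverse $P$ at the expense of one leaf $c$.
\item[(P3)] If the tail is empty, there are $j\geq1$ petals, and only $o$ is repeated, then $z\leq j-1$. Indeed, each petal but one can be brought to the front, sent to the end by flipping the whole string, and dropped. The remaining string $oPo$ is grouped by a 1-flip.
\end{enumerate}

\begin{lemma}
\label{lem:nearstar}
Let $k\geq4$ and let $s$ be a fully $k$-ary string of length at least $14k$ that is not a star. If a 1-flip turns $s$ into a star, then $z(s)\leq k-3$.
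\end{lemma}
\begin{proof}
Let the star have centre $o$. The deleted edge $x\to y$ is the only edge of $s$ that avoids $o$. So $s$ consists of its head $y$, followed by a string with head $o$, empty tail, and list of petals $A,xy,B$, where $A$ and $B$ consist of leaves. There are at least $6k$ leaves, so some symbol $c$ occurs as a leaf at least six times.

\medskip\noindent
\textbf{Case 1.} There is a leaf $y$. After the 1-flip at the edge entering it, the head is $o$ and the only petal that is not a leaf is $uv$, where $\{u,v\}=\{x,y\}$. Let it absorb the leaves $v$, bring it to the front, and flip the whole string. The tail is now $uv$. Drop $v$, let the tail absorb the leaves $u$, and drop $u$. As $k-2\geq2$ symbols remain, Lemma~\ref{lem:known} gives $z(s)\leq1+(k-4)$.

\medskip\noindent
\textbf{Case 2.} There is no leaf $y$, and either $c=x$ or $A$ contains a leaf $c$. Flip the whole string, obtaining petals $B^R,yx,A^R$ and tail $y$. If $c=x$, bring $yx$ to the front and move it onto the leaf $x$ that is then leftmost. In either case there is now a leaf $c$ to the right of $yx$. Use (P2) to turn this petal into $xy$, and move it onto the tail. Drop $y$, let the tail absorb the leaves $x$, and drop $x$. Again $z(s)\leq1+(k-4)$.

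\medskip\noindent
\textbf{Case 3.} There is no leaf $y$, $c\neq x$, and all leaves $c$ are in $B$. Make the 0-flip at the edge entering the first leaf $c$. This gives petals $yx$ and $yc$, in this order, with at least five leaves $c$ to their right. By (P2) we can turn them into $cy$ and $xy$, in this order. Bringing $xy$ to the front reverses $cy$, so we can move $xy$ onto it and obtain the petal $xyc$.

Bring $xyc$ to the front and move it onto the leaf $c$ that is then leftmost. Reverse it by (P2) and let it absorb the leaves $x$. It now reads $cyx$, and at least two leaves $c$ remain. If one of them is to its right, reverse it by (P2) and let it absorb the leaves $c$. Otherwise move the leaves $c$ onto it one by one. After merging the other equal leaves we have $k-3$ petals, and (P3) gives $z(s)\leq1+(k-4)$. \QeD
\end{proof}

\begin{lemma}
\label{lem:uniquehead}
Let $k\geq4$ and let $s=ar^R$ be a fully $k$-ary string of length at least $14k$ that is not a star, where the symbol $a$ does not occur in $r$. If $r$ is a star, or if $k=4$ and $z(r)=1$, then $z(s)\leq k-3$.
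\end{lemma}
\begin{proof}
Suppose that $r$ is a star with centre $o$. Then $s$ starts with $ao$ and, not being a star, ends with a symbol $x\neq o$. Choose a symbol $w\notin\{a,o,x\}$ and make a 0-flip at an edge entering $w$. The head is now $o$, the tail is $x$, and the only petal that is not a leaf is $aw$. Let this petal absorb the leaves $w$, let the tail absorb the leaves $x$, drop $x$, and merge the other equal leaves. This gives $k-3$ petals, and $z(s)\leq1+(k-4)$ by (P3).

Otherwise $k=4$ and Lemma~\ref{lem:known} leaves two possibilities for $r$. If its head occurs only once, we can drop the last symbol of $s$ and obtain a ternary string, so $z(s)\leq1$. In the remaining case $s=a(oc)^iox(co)^jx$ with $j\geq1$. The 0-flip at the edge entering the first $x$ gives $(oc)^ioax(co)^jx$. If $i=0$ then $j\geq5$, and two applications of (\ref{eq:three}), starting with $Q=oaxco$, give $ocoax(co)^{j-3}x$. So we may assume $i,j\geq1$. Then
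\[
(oc)^ioax(co)^jx\Rightarrow\flp{(co)^iax}(co)^jx\Rightarrow\flp{xa(oc)^{i+j-1}o}x\Rightarrow(oc)^{i+j-1}oax\Rightarrow coax,
\]
where the first and last steps use only $f^{(2)}$. Hence $z(s)\leq1$. \QeD
\end{proof}

\begin{theorem}
\label{thm:stars}
For every $k\geq4$ there is an $n_0$ such that a normalized fully $k$-ary string $s$ of length $n\geq n_0$ has $d_{\rm g}(s)=n-2$ if and only if it is a star.
\end{theorem}
\begin{proof}
All edges of a star contain its centre, whereas at least $k-2$ edges of a grouped string do not. Each of these must be created by a 0-flip, so stars have $z=k-2$.

For the converse, call a fully $k$-ary string \emph{exceptional} if it has $z=k-2$ and is not a star. We use induction on $k$. Choose $L\geq14k$ such that, if $k>4$, the theorem holds for $k-1$ symbols and lengths at least $L-1$.

\medskip\noindent
\textbf{Claim.} An exceptional string of length at least $L$ admits a 1-flip, and every 1-flip turns it into an exceptional string.

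\smallskip\noindent
If there is no 1-flip then the head occurs only once. Flipping the whole string and dropping that symbol gives a string $r$ with $z(r)=k-3$. If $k>4$ then $r$ is a star by the choice of $L$. For every $k\geq4$ we thus contradict Lemma~\ref{lem:uniquehead}. The result of a 1-flip still has $z=k-2$, and it is not a star by Lemma~\ref{lem:nearstar}. This proves the claim.

\medskip
Suppose that there are arbitrarily long exceptional strings. Choose an infinite sequence of distinct ones along which the multiplicity of each type is constant or tends to infinity. Let $\rho$ be the total number of edges of the constant types. In a string far along the sequence, make 1-flips until the head belongs to an unbounded type. Each of these flips deletes an edge of a constant type, so there are at most $\rho$ of them.

Let $H$ be the component containing the head in the graph of unbounded types, and declare all edges with types in $H$ free. Each segment starts with an edge of a constant type, so there are at most $\rho$ segments. Let $\{b,c\}$ be a type in $H$. By Lemma~\ref{lem:build}, a bounded number of further 1-flips creates the substring $(bc)^{M+1}$. By the claim, the resulting string is exceptional.

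Among exceptional strings containing $(bc)^{M+1}$, choose $s$ with the fewest occurrences of symbols other than $b$ and $c$. Inserting more copies of $bc$ into this run does not change the profile, so by Theorem~\ref{thm:profile} the string stays exceptional. We may therefore take the run so long that the at most four flips in the next paragraph leave a substring $(bc)^{M+1}$ and a length of at least $L$.

If the head is neither $b$ nor $c$, then a 1-flip contradicts the choice of $s$. So the head is $b$ or $c$, and a 1-flip in the middle of the run gives a string that starts with a long alternating run. Suppose that some edge now leads from another symbol into $b$ or $c$. After one flip $f^{(2)}$ if necessary, we can make a 1-flip at that edge. The head is then neither $b$ nor $c$, and one more 1-flip gives the same contradiction.

Hence all occurrences of $b$ and $c$ form a prefix. Shorten this prefix to two symbols by 1-flips, flip the whole string, and drop both symbols. This gives $z(s)\leq1+(k-4)$, a contradiction. \QeD
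\end{proof}

\section{Prefix reversal diameter}
\label{sec:diameter}

In this section strings are not normalized and symbols are never merged. The \emph{diameter} $\delta(n,k)$ is the maximum of $d(s,t)$ over compatible fully $k$-ary strings of length $n$. All constants implied by the $O$-notation are absolute. We start with a standard observation.

\begin{lemma}
\label{lem:pieces}
If $t$ is obtained by cutting $s$ into $p$ substrings, permuting them and reversing some of them, then $d(s,t)\leq3p$.
\end{lemma}
\begin{proof}
Place the substrings from right to left. One flip brings a substring to the front, a second reverses it if necessary, and a third puts it in place. \QeD
\end{proof}

A string of length $mL$ can be cut into $m$ consecutive \emph{rows} of length $L$. Its $j$th \emph{column} consists of the $j$th symbols of the rows.

\begin{lemma}
\label{lem:columns}
Let $s$ and $t$ have length $mL$, and suppose that for every $j$ their $j$th columns are compatible. Then $d(s,t)\leq mL+3m+O(k^4L\log(2m))$.
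\end{lemma}
\begin{proof}
We work in stages $j=L,L-1,\ldots,1$. In stage $j$ the rows of $s$ are paired with the rows of $t$, initially in an arbitrary way. A pair determines a \emph{unit} $uv$, where $u$ consists of the first $j$ symbols of the row of $s$, and $v$ of the last $L-j$ symbols of the row of $t$. The current string is a concatenation of the $m$ units, each of them \emph{forward} (reading $uv$) or \emph{backward} (reading $v^Ru^R$).

The \emph{offer} of a unit is the $j$th symbol of its row of $s$, and its \emph{demand} is the $j$th symbol of its row of $t$. A unit is \emph{ready} if the two agree and \emph{pending} otherwise. A ready unit is also a unit for stage $j-1$. We show that the pairing can be changed, with $m+O(k^4\log(2m))$ flips, so that all units are ready. After stage~1 the units are the rows of $t$, and Lemma~\ref{lem:pieces} completes the proof.

Suppose that $r$ units are pending. Their offers and demands form equal multisets, since the columns are compatible. If $r<4k^4$, we cut the pending units in two and pair them correctly with $O(k^4)$ flips, by Lemma~\ref{lem:pieces}. Otherwise we put $\mu=\lfloor r/(4k^4)\rfloor$ and carry out the following round.

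Regard each pending unit as an arc from its offer to its demand. In the resulting multigraph every in-degree equals the corresponding out-degree, so it is a sum of multiples of at most $k^2$ directed cycles. Hence there is a cycle, of length $q\leq k$ say, each of whose arcs is represented by at least $r/k^3\geq4k\mu$ units.

Scan the units from left to right. Whenever the units passed since the previous cut include $4\mu$ that represent a not yet served arc of the cycle, cut there and let this interval serve that arc. An interval uses up at most $4\mu$ units of any unserved arc, so all $q$ arcs get served. In each interval select $2\mu$ units that represent its arc and have the same direction, and call them the \emph{group} of the arc. By reversing one run of whole units within the interval, make the first $\mu$ members of the group forward and the last $\mu$ backward. This takes $O(q)$ flips altogether.

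Take the first member $u_0v_0$ of some group and, with $O(1)$ flips, move $u_0$ reversed to the front, leaving $v_0$ behind. Then repeat the following step. The string starts with $u^R$, where $u$ is the first part of the unit used last, so the head is the offer of that unit. Take the group whose demand is the head, let $u'v'$ be its leftmost unused member, and make the flip
\[
\flp{u^RAu'}\,v'B\ \longrightarrow\ u'^RA^R\,uv'\,B .
\]
This creates the ready unit $uv'$. We continue until $\mu$ members of each group have been used.

The step requires $u'v'$ to be forward. Each flip either reverses all unused members of a group or leaves them all alone, so the groups never interleave. Thus the unused members of a group always consist of $\alpha$ forward units followed by $\beta$ backward units. A reversal exchanges $\alpha$ and $\beta$, and a use lowers $\alpha$ by one. Initially $\alpha=\beta=\mu$, so both are positive before each of the $\mu$ uses, as required.

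The used units go $\mu$ times around the cycle, so the final head is the demand belonging to $v_0$. With $O(1)$ flips we join the part at the front to $v_0$. The round has made $q\mu$ units ready with $q\mu+O(q)$ flips, which is $1+O(k^4/r)$ flips per unit. Summing over the rounds, the stage takes at most $m+O(k^4\sum_{r=1}^m1/r)$ flips. \QeD
\end{proof}

\begin{theorem}
\label{thm:diameter}
For all $n\geq k\geq2$,
\[
n-k\ \leq\ \delta(n,k)\ \leq\ n+O\big(\sqrt{k}\,n^{2/3}+k^4n^{1/3}\log n\big).
\]
\end{theorem}
\begin{proof}
The lower bound holds because a normalized fully $k$-ary string of length $n$ has sorting distance at least $n-k$.

For the upper bound let $s$ and $t$ be compatible, and put $L=\lceil n^{1/3}\rceil$ and $m=\lfloor n/L\rfloor$. With at most $2L$ flips we make their last $n-mL$ symbols agree, and from then on we ignore those symbols. Let $n_a$ be the number of remaining occurrences of $a$ in either string.

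Shift each row of $s$ and of $t$ cyclically, by independent and uniformly random amounts. Let $X_{aj}$ and $Y_{aj}$ be the numbers of occurrences of $a$ in column $j$ of the two shifted strings. Each is a sum of independent indicator variables with total mean $n_a/L$, so each has variance at most $n_a/L$. By the Cauchy--Schwarz inequality,
\[
\mathbb{E}\sum_{a,j}|X_{aj}-Y_{aj}|\ \leq\ L\sum_a\sqrt{2n_a/L}\ \leq\ L\sqrt{2km}.
\]
Fix shifts for which the sum is at most $L\sqrt{2km}$, and call the shifted strings $s'$ and $t'$. By Lemma~\ref{lem:pieces}, $d(s,s')\leq6m$ and $d(t,t')\leq6m$.

By changing $e\leq L\sqrt{2km}$ symbols of $s'$ we obtain a string $s''$ whose columns are compatible with those of $t'$. Since $s''$ and $s'$ are compatible, this change only permutes the symbols in those $e$ positions. So $d(s',s'')\leq3(2e+1)$, again by Lemma~\ref{lem:pieces}. Applying Lemma~\ref{lem:columns} to $s''$ and $t'$ gives
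\[
d(s,t)\leq n+O\big(m+L\sqrt{km}+k^4L\log(2m)\big),
\]
which is the stated bound. \QeD
\end{proof}

\section{Open problems}
\label{sec:open}

\textbf{Dependence on the alphabet.} The number $M$ is doubly exponential in $k^2$, so the algorithm of Theorem~\ref{thm:main} is not practical as it stands. Does Theorem~\ref{thm:profile} hold with $M$ polynomial in $k$? Does sorting admit a kernel of size polynomial in $k$? It would also be useful to have small explicit automata for $k=4$, and a reasonable value for $n_0$ in Theorem~\ref{thm:stars}.

\medskip\noindent
\textbf{The exact diameter.} The conjecture of \cite{hurkens} that $\delta(n,3)=n-1$ for all $n>3$ remains open. Theorem~\ref{thm:diameter} gives the leading term for every $k$. Is $\delta(n,k)-n$ bounded for each fixed $k$?

\medskip\noindent
\textbf{Other operations.} Is there an analogue of Theorem~\ref{thm:profile} for signed strings, or for sorting by arbitrary reversals or by transpositions?

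\end{document}
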